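\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Bilinear oscillatory integrals at a single scale]{A single-scale proof of decay for bilinear oscillatory integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B20; 42B15}
\keywords{Bilinear multipliers; oscillatory integrals; Coifman-Meyer symbols}

\begin{abstract}
We give a short proof of the decay estimates of Bernicot and Germain for bilinear multipliers with symbol $m\,e^{i\lambda\phi}$, where $m$ is of Coifman-Meyer type. The symbol is cut into cubes of side $|\lambda|^{-1/2}$. One cube contains the singularity and is estimated by its size. On the others, a single bound on the Fourier transform gives all four endpoint estimates. No singular integral theory or stationary phase lemma is needed. Two of the non-degeneracy conditions in the original statement have to be corrected, as we show by example.
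\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Presentation of the problem}

\subsubsection{Oscillating pseudo-products}

Given a symbol $m$ and a real phase $\phi$ on $\R^d\times\R^d$, consider
$$
B_\lambda(f,g)(x)\overset{def}{=}\frac{1}{(2\pi)^{d/2}}\iint e^{ix\cdot(\eta+\xi)}e^{i\lambda\phi(\eta,\xi)}m(\eta,\xi)\widehat f(\eta)\widehat g(\xi)\,d\eta\,d\xi .
$$
Such operators appear in Duhamel's formula for quadratic dispersive equations, with $\lambda$ playing the role of time; see Germain~\cite{G}. We take $m$ in the class of Coifman and Meyer~\cite{CM}, by which we mean that $m$ is $C^{2d+1}$ away from the origin and
\begin{equation}\label{CM}
|\partial^\alpha m(w)|\lesssim |w|^{-|\alpha|}\qquad\text{for } w=(\eta,\xi)\neq0,\quad |\alpha|\le 2d+1 .
\end{equation}
The problem is to find how fast the norm of $B_\lambda$ between Lebesgue spaces decays as $|\lambda|\to\infty$.

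\subsubsection{The approach of Bernicot and Germain}

The answer for non-degenerate phases is the main theorem of~\cite{BG}, Theorem~6.6. (Our references are to the arXiv text of that paper.) It is obtained by interpolation from an $L^1\times L^1\to L^\infty$ estimate and three estimates of type $L^2\times L^1\to L^2$.

The latter are the difficult ones. For smooth $m$ they follow from H\"ormander's theorem~\cite{H} on oscillatory integral operators $T$, but the singularity of $m$ turns $T^*T$ into a singular integral. Bernicot and Germain normalize the phase and the symbol, prove Calder\'on-Zygmund bounds for the kernel of $T^*T$, estimate $T^*T1$ as seven separate oscillatory integrals, and apply the $T1$ theorem of David and Journ\'e~\cite{DJ}. We are not aware of another proof in the literature.

\subsubsection{The linear theory}

Our method comes from the study of amplitudes which are regular at scale $|\lambda|^{-1/2}$. The $L^2$ theory for these goes back to Asada and Fujiwara~\cite{AF}; a proof by Cotlar's lemma is in Ruzhansky and Sugimoto~\cite[Theorem~2.1]{RS}. Cordero, Nicola and Rodino~\cite{CNR} recovered this theory by linearizing the phase on each wave packet and applying Schur's test. For scalar integrals, Oh and Lee~\cite[Section~2.1]{OL} proved the stationary phase bound by summing over cubes of side $|\lambda|^{-1/2}$.

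Proposition~\ref{prop:cube} below is the basic estimate of~\cite{CNR} and~\cite{OL}. We sum it as in~\cite{OL} in Subsection~\ref{sub:L1}, and in the manner of~\cite{CNR} in Subsection~\ref{sub:L2}. Discarding a neighbourhood of the origin of size $|\lambda|^{-1/2}$ is already one of the steps in~\cite{BG}. Our contribution is to observe that, after this step, a Coifman-Meyer symbol is within reach of these single-scale arguments, so that the singularity requires no further analysis.

\subsection{Results}

To the phase we attach the four matrices
\begin{align*}
M_0&=\Hess\phi, & M_1&=\nabla_\eta(\nabla_\xi-\nabla_\eta)\phi,\\
M_2&=\nabla_\xi(\nabla_\eta-\nabla_\xi)\phi, & M_3&=\nabla_\eta\nabla_\xi\phi,
\end{align*}
and to exponents $p,q,r\in[1,\infty]$ the four numbers
\begin{align*}
\theta_0&=\tfrac1p+\tfrac1q-\tfrac1r-1, & \theta_1&=\tfrac1p-\tfrac1q+\tfrac1r,\\
\theta_2&=-\tfrac1p+\tfrac1q+\tfrac1r, & \theta_3&=2-\tfrac1p-\tfrac1q-\tfrac1r .
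\end{align*}
We call $(p,q,r)$ \emph{admissible} if every $\theta_j$ is non-negative. These are the four inequalities of~\cite{BG}.

\begin{thm}\label{thm:main}
Let $m$ be a compactly supported Coifman-Meyer symbol, let $\phi\in C^{2d+1}(\R^{2d})$ be real, and suppose that $M_0,\dots,M_3$ are invertible on $\Supp m$. Then for every admissible $(p,q,r)$ and every $\lambda\neq0$,
\begin{equation}\label{decay}
\|B_\lambda(f,g)\|_r\lesssim|\lambda|^{-\frac d2\left(\frac1p+\frac1q-\frac1r\right)}\|f\|_p\|g\|_q .
\end{equation}
For a given triple, only the matrices $M_j$ with $\theta_j>0$ need to be invertible.
\end{thm}

This covers the range $p,q,r'\in(1,2]$ of~\cite[Theorem~6.6]{BG}, together with the endpoints (Theorems~6.1 and~6.3 there) and the case of smooth symbols (Theorem~4.5 there).

The hypotheses differ from the printed ones in one respect. In place of $M_1$ and $M_3$, the statement in~\cite{BG} lists
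\begin{equation}\label{printed}
(2\nabla_\eta-\nabla_\xi)(\nabla_\xi-\nabla_\eta)\phi\qquad\text{and}\qquad(\nabla_\eta-2\nabla_\xi)\nabla_\xi\phi .
\end{equation}
These come from a slip in passing to the adjoints of $B_\lambda$. Taken literally, that statement fails for every admissible triple with $q>1$ (Proposition~\ref{prop:counter}). The matrices $M_1,M_2,M_3$ are the ones to which the $T^*T$ argument of~\cite{BG} applies, and they are the ones that appear in the model case~\cite[Theorem~3.1]{BG}.

Theorem~\ref{thm:main} is proved in \textit{Section~\ref{sec:compact}}. Apart from Plancherel's theorem, the only result we quote is the Riesz-Thorin theorem. In \textit{Section~\ref{sec:quadratic}} we remove the support condition for quadratic phases, which gives~\cite[Theorem~6.7]{BG}. \textit{Section~\ref{sec:counter}} contains the examples that force the correction.

\section{Notations}

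We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d$, $m$, $\phi$ and the exponents. We set $\jb{x}=(1+|x|^2)^{1/2}$, and $\nabla_\eta\nabla_\xi\phi$ is the matrix $(\partial_{\eta_i}\partial_{\xi_j}\phi)_{i,j}$. On $\R^\nu$ the Fourier transform is $\widehat u(z)=(2\pi)^{-\nu/2}\int e^{-iz\cdot w}u(w)\,dw$, and $\check u$ is the inverse transform.

A family of points $(z_n)$ in $\R^\nu$ is \emph{$c$-separated} if $|z_n-z_{n'}|\ge c$ for $n\ne n'$. The balls $B(z_n,c/2)$ are then disjoint, so comparison with an integral gives
\begin{equation}\label{sep}
\sup_{z\in\R^\nu}\ \sum_n\jb{z-z_n}^{-\nu-1}\le C(\nu,c).
\end{equation}

For compactly supported $m$ we take $f,g,h\in L^1\cap L^2$, write $\sigma_\lambda=m\,e^{i\lambda\phi}$, and use the trilinear form
\begin{equation}\label{form}
\Lambda(f,g,h)\overset{def}{=}\int B_\lambda(f,g)\,h\,dx=\iint\sigma_\lambda(\eta,\xi)\widehat f(\eta)\widehat g(\xi)\widehat h(-\eta-\xi)\,d\eta\,d\xi .
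\end{equation}

\section{The case of a compactly supported symbol}\label{sec:compact}

Throughout this section $m$ is a compactly supported Coifman-Meyer symbol. We prove one estimate assuming that $M=M_0$ is invertible on $\Supp m$, and another assuming that $M=M_3$ is. Both start from the same decomposition.

\subsection{Decomposition into cubes}\label{sub:cubes}

Changing the sign of $\phi$ if necessary, we take $\lambda>0$. We make two further reductions.
\begin{itemize}
\item \emph{Small support.} A finite smooth partition of unity preserves~\eqref{CM}. So we may assume that $m$ is supported in a ball $D$, with centre $w_0$, such that
$$
\|M(w)-M(w_0)\|\le c\overset{def}{=}\tfrac12\|M(w_0)^{-1}\|^{-1}\qquad\text{for } w\in 2D .
$$
Any average $A$ of values of $M$ on $2D$ then satisfies
\begin{equation}\label{avg}
|Av|\ge c|v|\quad\text{and}\quad|A^{T}v|\ge c|v|\qquad\text{for all } v .
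\end{equation}
\item \emph{Large $\lambda$.} For bounded $\lambda$, Theorems~\ref{thm:L1} and~\ref{thm:L2} below follow from the trivial bounds of $\|B_\lambda(f,g)\|_\infty$ by $\|m\|_1\|f\|_1\|g\|_1$ and by $\|m\|_2\|f\|_2\|g\|_2$. So we may assume that $\lambda\ge1$, and that every cube of side $2\lambda^{-1/2}$ which meets $D$ lies in $2D$.
\end{itemize}
Now rescale, setting
$$
a(w)=m\big(w/\sqrt\lambda\big),\qquad \psi(w)=\lambda\,\phi\big(w/\sqrt\lambda\big),\qquad b=a\,e^{i\psi}=\sigma_\lambda\big(\cdot/\sqrt\lambda\big).
$$
The symbol $a$ satisfies~\eqref{CM} with the same constants as $m$. On the ball $\Omega=\sqrt\lambda\,(2D)$, the second derivatives of $\psi$ take the same values as those of $\phi$ on $2D$, and
\begin{equation}\label{psi}
|\partial^\alpha\psi|\lesssim\lambda^{1-|\alpha|/2}\le1\qquad\text{for } 2\le|\alpha|\le 2d+1 .
\end{equation}

Fix $\chi\in C_0^\infty((-1,1)^{2d})$ with $\sum_{n\in\Z^{2d}}\chi(\cdot-n)=1$. Put $b_n=b\,\chi(\cdot-n)$, and let $\NN$ be the finite set of $n\neq0$ with $b_n\not\equiv0$. Then
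$$
b=b_0+\sum_{n\in\NN}b_n ,
$$
and for $n\in\NN$ the cube $Q_n=n+[-1,1]^{2d}$ lies in $\Omega$. About the singular piece $b_0$ we use only that it is bounded and supported in $[-1,1]^{2d}$, so that
\begin{equation}\label{b0}
\|b_0\|_1+\|b_0\|_2\lesssim1 .
\end{equation}
About the other pieces we use the following bound, proved in Subsection~\ref{sub:proof}.

\begin{prop}\label{prop:cube}
For $n\in\NN$ and $z\in\R^{2d}$,
$$
|\widehat{b_n}(z)|\lesssim\jb{z-\nabla\psi(n)}^{-2d-1}.
$$
\end{prop}

\subsection{The $L^1\times L^1\to L^\infty$ estimate}\label{sub:L1}

\begin{thm}\label{thm:L1}
If $M_0$ is invertible on $\Supp m$, then
$$
\|B_\lambda(f,g)\|_\infty\lesssim|\lambda|^{-d}\|f\|_1\|g\|_1 .
$$
\end{thm}

\begin{proof}
We have
$$
B_\lambda(f,g)(x)=(2\pi)^{-d/2}\iint\widehat{\sigma_\lambda}(y-x,z-x)f(y)g(z)\,dy\,dz
$$
and $\|\widehat{\sigma_\lambda}\|_\infty=\lambda^{-d}\|\widehat b\|_\infty$, so it is enough to bound $\widehat b$. For $n,n'\in\NN$, integration along a segment gives $\nabla\psi(n)-\nabla\psi(n')=A(n-n')$, where $A$ is an average of $M_0$ on $2D$. By~\eqref{avg}, the points $\nabla\psi(n)$ are $c$-separated in $\R^{2d}$. Hence, by~\eqref{b0}, Proposition~\ref{prop:cube} and~\eqref{sep},
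\[
|\widehat b(z)|\lesssim\|b_0\|_1+\sum_{n\in\NN}\jb{z-\nabla\psi(n)}^{-2d-1}\lesssim1 .\qedhere
\]
\end{proof}

\subsection{The $L^2\times L^2\to L^\infty$ estimate}\label{sub:L2}

\begin{thm}\label{thm:L2}
If $M_3$ is invertible on $\Supp m$, then
$$
\|B_\lambda(f,g)\|_\infty\lesssim|\lambda|^{-d/2}\|f\|_2\|g\|_2 .
$$
\end{thm}

\begin{proof}
Fix $x_0\in\R^d$. Let $F(\eta)=e^{ix_0\cdot\eta/\sqrt\lambda}\widehat f(\eta/\sqrt\lambda)$, and define $G$ from $g$ in the same way. Then $\|F\|_2\|G\|_2=\lambda^{d/2}\|f\|_2\|g\|_2$ and
$$
B_\lambda(f,g)(x_0)=(2\pi)^{-d/2}\lambda^{-d}\iint b(\eta,\xi)F(\eta)G(\xi)\,d\eta\,d\xi .
$$
So we must bound the last integral by $C\|F\|_2\|G\|_2$. For the contribution of $b_0$ this follows from~\eqref{b0} and the Cauchy-Schwarz inequality.

Write $n=(k,l)$ with $k,l\in\Z^d$, and set $F_k=F\,\mathbf 1_{k+[-1,1]^d}$ and $G_l=G\,\mathbf 1_{l+[-1,1]^d}$. Since $b_{k,l}$ is supported in $Q_{k,l}$, Parseval's formula gives
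$$
\iint b_{k,l}(\eta,\xi)F(\eta)G(\xi)\,d\eta\,d\xi=\iint\widehat{b_{k,l}}(x,y)\,\check F_k(x)\,\check G_l(y)\,dx\,dy .
$$
By the Cauchy-Schwarz inequality, the sum of these terms over $(k,l)\in\NN$ is at most $I^{1/2}J^{1/2}$ in modulus, where
\begin{align*}
I&=\sum_k\int|\check F_k(x)|^2\bigg[\sum_{l:\,(k,l)\in\NN}\int|\widehat{b_{k,l}}(x,y)|\,dy\bigg]dx,\\
J&=\sum_l\int|\check G_l(y)|^2\bigg[\sum_{k:\,(k,l)\in\NN}\int|\widehat{b_{k,l}}(x,y)|\,dx\bigg]dy .
\end{align*}
Integrating Proposition~\ref{prop:cube} in $y$, we bound the bracket in $I$ by
$$
C\sum_{l:\,(k,l)\in\NN}\jb{x-\nabla_\eta\psi(k,l)}^{-d-1}.
$$
Now $\nabla_\eta\psi(k,l)-\nabla_\eta\psi(k,l')=A(l-l')$, where $A$ is an average of $M_3$ on $2D$. For fixed $k$, the points $\nabla_\eta\psi(k,l)$ are therefore $c$-separated in $\R^d$, and the bracket is bounded by~\eqref{sep}. Plancherel's theorem gives
$$
I\lesssim\sum_k\|F_k\|_2^2=2^d\|F\|_2^2 .
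$$
In the same way $J\lesssim\|G\|_2^2$, using $\nabla_\xi\psi(k,l)-\nabla_\xi\psi(k',l)=A^T(k-k')$ for another such average $A$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that
\begin{align*}
|\Lambda(f,g,h)|&\lesssim|\lambda|^{-d}\,\|f\|_1\|g\|_1\|h\|_1 &&\text{if $M_0$ is invertible on $\Supp m$},\\
|\Lambda(f,g,h)|&\lesssim|\lambda|^{-d/2}\|f\|_1\|g\|_2\|h\|_2 &&\text{if $M_1$ is},\\
|\Lambda(f,g,h)|&\lesssim|\lambda|^{-d/2}\|f\|_2\|g\|_1\|h\|_2 &&\text{if $M_2$ is},\\
|\Lambda(f,g,h)|&\lesssim|\lambda|^{-d/2}\|f\|_2\|g\|_2\|h\|_1 &&\text{if $M_3$ is}.
\end{align*}
The first and last lines are Theorems~\ref{thm:L1} and~\ref{thm:L2}. For the other two, substitute in~\eqref{form}
$$
L_1(\eta,\xi)=(-\eta-\xi,\xi)\qquad\text{or}\qquad L_2(\eta,\xi)=(\eta,-\eta-\xi).
$$
The substitution $L_1$ exchanges the roles of $f$ and $h$, and $L_2$ those of $g$ and $h$. The new symbol $m\circ L_j$ is again compactly supported and of Coifman-Meyer type. By the chain rule, the new phase satisfies
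$$
\nabla_\eta\nabla_\xi(\phi\circ L_j)=-M_j\circ L_j\qquad(j=1,2),
$$
up to transposition. So Theorem~\ref{thm:L2} applies, and the claim follows.

The multilinear Riesz-Thorin theorem~\cite[Theorems~4.4.1 and~5.1.1]{BL}, iterated, states the following. If a trilinear form has norm at most $A_j$ on $L^{p_j}\times L^{q_j}\times L^{s_j}$ for finitely many $j$, and $(\frac1p,\frac1q,\frac1s)$ is the convex combination of the points $(\frac1{p_j},\frac1{q_j},\frac1{s_j})$ with weights $\theta_j$, then its norm on $L^p\times L^q\times L^s$ is at most $\prod_jA_j^{\theta_j}$. Our numbers $\theta_j$ are non-negative, they add up to $1$, and
$$
\big(\tfrac1p,\tfrac1q,\tfrac1{r'}\big)=\theta_0\,(1,1,1)+\theta_1\big(1,\tfrac12,\tfrac12\big)+\theta_2\big(\tfrac12,1,\tfrac12\big)+\theta_3\big(\tfrac12,\tfrac12,1\big).
$$
Using only the lines with $\theta_j>0$, we find that $\Lambda$ has norm at most $C|\lambda|^{-\frac d2(1+\theta_0)}$ on $L^p\times L^q\times L^{r'}$. By duality, this is~\eqref{decay}.
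\end{proof}

\subsection{Proof of Proposition~\ref{prop:cube}}\label{sub:proof}

Write $b_n(w)=e^{i\nabla\psi(n)\cdot w}u_n(w)$, where
$$
u_n=\chi(\cdot-n)\,a\,e^{i\rho_n},\qquad \rho_n(w)=\psi(w)-\nabla\psi(n)\cdot w .
$$
Since $n\ne0$ and $\Supp\chi$ is a compact subset of $(-1,1)^{2d}$, we have $|w|\gtrsim1$ on the support of $\chi(\cdot-n)$. There, by~\eqref{CM}, the derivatives of $a$ of order at most $2d+1$ are $O(1)$. By~\eqref{psi}, the derivatives of $\rho_n$ of orders $2$ to $2d+1$ are $O(1)$ on $Q_n$. The same holds for $\nabla\rho_n$, because it vanishes at $n$.

Thus $u_n$ is supported in a cube of side $2$ and is bounded in $C^{2d+1}$, uniformly in $n$ and $\lambda$. Integration by parts gives $|\widehat{u_n}(z)|\lesssim\jb{z}^{-2d-1}$, and $\widehat{b_n}(z)=\widehat{u_n}(z-\nabla\psi(n))$. \qed

\section{The case of a quadratic phase}\label{sec:quadratic}

\begin{thm}
Let $\phi$ be a real polynomial of degree $2$ for which $M_0,\dots,M_3$ are invertible, and let $m$ be any Coifman-Meyer symbol. Then~\eqref{decay} holds for all admissible $(p,q,r)$, all $\lambda\ne0$ and all Schwartz functions $f,g$.
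\end{thm}

\begin{proof}
Suppose first that $m$ has compact support. The two reductions of Subsection~\ref{sub:cubes} are not needed: $\Hess\psi=\Hess\phi$ is constant, so~\eqref{avg} and the bounds $|\partial^\alpha\psi|\lesssim1$ for $|\alpha|\ge2$ hold on $\Omega=\R^{2d}$ for every $\lambda>0$. The constant in~\eqref{decay} then depends on $m$ only through the constants in~\eqref{CM}.

In general, take $\gamma\in C_0^\infty(\R^{2d})$ with $\gamma(0)=1$. The symbols $m\,\gamma(\cdot/R)$ satisfy~\eqref{CM} uniformly in $R$. As $R\to\infty$, the corresponding functions $B_\lambda(f,g)$ converge pointwise by dominated convergence, and the bound passes to the limit by Fatou's lemma.
\end{proof}

\section{On the non-degeneracy conditions}\label{sec:counter}

This section is not used in the proof of Theorem~\ref{thm:main}. It shows that $M_1$ and $M_3$ cannot be replaced by the matrices~\eqref{printed}.

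\begin{prop}\label{prop:counter}
Let $m\in C_0^\infty(\R^{2d})$ equal $1$ for $|\eta|,|\xi|\le1$, and let
$$
\phi_1=|\xi|^2+|\eta+\xi|^2,\qquad\phi_3=|\eta|^2+|\xi|^2 .
$$
For both phases, $M_0$, $M_2$ and the matrices~\eqref{printed} are invertible. If $(p,q,r)$ is admissible and~\eqref{decay} holds for both phases, then $q=1$ and $r=p'$.
\end{prop}

\begin{proof}
Both phases are positive definite, so $M_0$ is invertible, and $M_2=-2\,\mathrm{Id}$ for both. The matrices~\eqref{printed} are $-2\,\mathrm{Id}$ and $-6\,\mathrm{Id}$ for $\phi_1$, and $-6\,\mathrm{Id}$ and $-4\,\mathrm{Id}$ for $\phi_3$.

Choose $u$ such that $\widehat u$ is smooth, non-negative, supported in the unit ball and positive at $0$. For $\lambda\ge1$ define $u_\lambda$ by $\widehat{u_\lambda}(\xi)=e^{-i\lambda|\xi|^2}\widehat u(\xi)$. Plancherel's theorem gives $\|\jb{x/\lambda}^d u_\lambda\|_2\lesssim1$, so by H\"older's inequality
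$$
\|u_\lambda\|_s\lesssim\lambda^{d(\frac1s-\frac12)}\qquad\text{for }1\le s\le2 .
$$
The oscillations cancel in $\Lambda(u,u_\lambda,u_\lambda)$ for the phase $\phi_1$, and in $\Lambda(u_\lambda,u_\lambda,u)$ for the phase $\phi_3$. Both equal
$$
\iint\widehat u(\eta)\,\widehat u(\xi)\,\widehat u(-\eta-\xi)\,d\eta\,d\xi>0 .
$$
Since $p,q,r'\in[1,2]$, the estimate~\eqref{decay} gives, respectively,
\begin{align*}
1&\lesssim\lambda^{-\frac d2(\frac1p+\frac1q-\frac1r)+d(\frac1q-\frac1r)}=\lambda^{-d\theta_1/2},\\
1&\lesssim\lambda^{-\frac d2(\frac1p+\frac1q-\frac1r)+d(\frac1p+\frac1q-1)}=\lambda^{-d\theta_3/2}.
\end{align*}
Letting $\lambda\to\infty$ we obtain $\theta_1=\theta_3=0$, that is, $q=1$ and $r=p'$.
\end{proof}

When $\theta_1=\theta_3=0$, Theorem~\ref{thm:main} requires only $M_0$ and $M_2$. It therefore also gives~\eqref{decay} for every admissible triple for which the printed hypotheses are sufficient.

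\begin{thebibliography}{99}

\bibitem{AF} K. Asada and D. Fujiwara, On some oscillatory integral transformations in $L^2(\R^n)$, \emph{Japan. J. Math. (N.S.)} \textbf{4} (1978), 299--361.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{BG} F. Bernicot and P. Germain, Bilinear oscillatory integrals and boundedness for new bilinear multipliers, \emph{Adv. Math.} \textbf{225} (2010), 1739--1785; arXiv:0911.1652.

\bibitem{CM} R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque \textbf{57} (1978).

\bibitem{CNR} E. Cordero, F. Nicola and L. Rodino, Time-frequency analysis of Fourier integral operators, \emph{Commun. Pure Appl. Anal.} \textbf{9} (2010), 1--21; arXiv:0710.3652.

\bibitem{DJ} G. David and J.-L. Journ\'e, A boundedness criterion for generalized Calder\'on-Zygmund operators, \emph{Ann. of Math.} \textbf{120} (1984), 371--397.

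\bibitem{G} P. Germain, Space-time resonances, arXiv:1102.1695.

\bibitem{H} L. H\"ormander, Oscillatory integrals and multipliers on $FL^p$, \emph{Ark. Mat.} \textbf{11} (1973), 1--11.

\bibitem{OL} S. Oh and S. Lee, Uniform stationary phase estimate with limited smoothness, arXiv:2012.12572.

\bibitem{RS} M. Ruzhansky and M. Sugimoto, Global $L^2$-boundedness theorems for a class of Fourier integral operators, \emph{Comm. Partial Differential Equations} \textbf{31} (2006), 547--569; arXiv:math/0311219.

\end{thebibliography}

\end{document}
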